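# Overcrowding of the $a$-points and critical points of the Riemann zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We translate a fixed disc vertically in the strip $\frac12<\operatorname{Re}s<1$ and ask how often it contains $m$ roots of $\zeta(s)=a$, or $m$ zeroes of $\zeta'(s)$. Let $\sigma$ be the leftmost abscissa of the disc. For $a\ne0$ the frequency is $\exp\{-(\kappa+o(1))m^{1/(1-\sigma)}(\log m)^{(2\sigma-1)/(2-2\sigma)}\}$, with an explicit $\kappa$ that does not depend on $a$. For $\zeta'$ it is $\exp\{-e^{(\gamma+o(1))m}\}$, where $\gamma=2\pi\cot\pi(1-\sigma)$ whatever the radius. Both results are unconditional.

We also study the largest clusters at height $T$. On the Riemann hypothesis, the largest number of zeroes of $\zeta'$ in a translate has exact order $\log\log T$.

## 1. Introduction

Fix $\sigma$ and $r$ with $\frac12<\sigma<\sigma+2r<1$. Let $D$ be the open disc of radius $r$ centred at $\sigma+r$, so that $\sigma$ is the leftmost point of $\overline D$. We consider two counts, both taken with multiplicity.

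- **$a$-points:** for a fixed $a\neq0$, $n_a(t)$ is the number of $s\in D$ with $\zeta(s+it)=a$.
- **Critical points:** $n'(t)$ is the number of $s\in D$ with $\zeta'(s+it)=0$.

We write $\mathbf P_T$ and $\mathbf E_T$ for probability and expectation when $t$ is uniform in $[T,2T]$.

The mean distribution of these points is well studied. Borchsenius and Jessen [2] showed that the $a$-points in a fixed substrip have a positive frequency per unit height. Lamzouri, Lester and Radziwiłł [11] obtained an error term. For the zeroes of $\zeta'$, see Guo [6]. We address two problems about exceptionally crowded discs.

**1. Overcrowding.**

**Question:** How fast do $\mathbf P_T[n_a\ge m]$ and $\mathbf P_T[n'\ge m]$ decay in $m$?

For fixed $m$ both probabilities have positive lower limits, by Voronin's universality theorem [17] applied to $a\exp((s-\sigma-r)^{m+1})$. Effective forms of universality are discussed in [3] and [12]. In the other direction, Jensen's formula and large value estimates such as those of [12] lead to bounds of the shape $\exp(-m^{1/(1-\sigma)-\epsilon})$ for both counts. We know of no earlier work that determines either rate. The two rates turn out to be very different.

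With $I_0$ the modified Bessel function, put
$$G=\int_0^\infty\frac{\log I_0(u)}{u^{1+1/\sigma}}\,du,\qquad A=\left(\frac{\sigma^{2\sigma}}{(1-\sigma)^{2\sigma-1}G^{\sigma}}\right)^{\frac1{1-\sigma}},\qquad \kappa=A\left(\frac{2\pi^3(1-\sigma)}{r}\right)^{\frac1{2-2\sigma}}.$$

**Theorem 1.** *Fix $a\ne0$. If $m,T\to\infty$ with $m=o\big((\log T)^{1-\sigma}/\sqrt{\log\log T}\big)$, then*
$$\mathbf P_T[n_a\ge m]=\exp\Big\{-(\kappa+o(1))\,m^{\frac1{1-\sigma}}(\log m)^{\frac{2\sigma-1}{2-2\sigma}}\Big\}.$$

**Theorem 2.** *Let $\gamma=2\pi\cot\pi(1-\sigma)$. As $m\to\infty$, both $\liminf_{T\to\infty}\mathbf P_T[n'\ge m]$ and $\limsup_{T\to\infty}\mathbf P_T[n'\ge m]$ are of the form*
$$\exp\big\{-e^{(\gamma+o(1))m}\big\}.$$

**2. The largest clusters.**

**Question:** How large can $n_a(t)$ and $n'(t)$ be for $t\in[T,2T]$?

The classical bound for both is $O(\log T)$. On the Riemann hypothesis, Ge's formula [4] for the number of zeroes of $\zeta'$ gives $n'(t)\ll\log t/\log\log t$. We prove the following.

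**Theorem 3.** *(i) Unconditionally, for all large $T$,*
$$\max_{T\le t\le2T}n_a(t)\gg\frac{(\log T)^{1-\sigma}}{\sqrt{\log\log T}},\qquad \max_{T\le t\le2T}n'(t)\gg\log\log T .$$
*(ii) Suppose that $\zeta$ has no zeroes in $\operatorname{Re}s>\theta$, where $\frac12\le\theta<\sigma$. Then*
$$n'(t)\le\left(\frac1\pi\tan\frac{\pi(1-\sigma)}{2(1-\theta)}+o(1)\right)\log\log t .$$
*If $\theta=\frac12$, then also $n_a(t)\ll(\log t)^{2-2\sigma}/\sqrt{\log\log t}$.*

**Remark.** Under the hypothesis of (ii), the maximum of $n'$ has exact order $\log\log T$. A recent preprint [15] asserts that hypothesis for $\theta=\frac78$, which would make this unconditional when $\sigma>\frac78$. We do not use [15].

We do not determine the constant in this maximum, nor the order of the maximum of $n_a$. The gap between the exponents $1-\sigma$ and $2-2\sigma$ is the same as in the problem of large values of $\log|\zeta(\sigma+it)|$; see Montgomery [14].

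Theorem 1 is proved in Section 2, Theorem 2 in Section 3 and Theorem 3 in Section 4.

## 2. Overcrowding – the $a$-points

### 2.1. Large values of $\log\zeta$

We first explain the mechanism. A large value of $\log\zeta(\sigma+it)$ is typically produced by primes near some $N$. Near $s=\sigma$, the function $\log\zeta(s+it)$ then resembles a large multiple of $N^{-s}$. Its image covers the points $\log a+2\pi i\mathbb Z$ many times, and Lemma 4 below counts these coverings.

Throughout the paper, $\Omega$ is a slightly larger disc concentric with $D$, whose closure lies in the strip $\frac12<\operatorname{Re}s<1$. Also
$$K=\{\sigma_0\le\operatorname{Re}s\le5,\ |\operatorname{Im}s|\le1\},$$
where $\sigma_0>\frac12$ is chosen so that $\overline\Omega$ lies in the interior of $K$. Constants may depend on these sets, on $a$, and on other parameters declared fixed. The letters $c,C$ denote positive constants that may change from line to line.

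Let $X_p$, for $p$ prime, be independent and uniform on the unit circle, and put $X_{p^k}=X_p^k$. Whenever $|x_n|=1$ for all $n$,
$$\Big|\sum_n\Lambda(n)x_nn^{-4}\Big|\ge\frac{\log2}{8}+\frac{\zeta'}{\zeta}(4)>\frac1{50}.\tag{1}$$

We use three known facts.

**(a)** There are $B\ge1$ and $c>0$ with the following property. Put $Y=(\log T)^B$. Outside a set of $\mathbf P_T$-probability $O(T^{-c})$, the function $\log\zeta(s+it)$ is holomorphic near $K$, and
$$\log\zeta(s+it)=\sum_{2\le n\le Y}\frac{\Lambda(n)}{n^{s+it}\log n}+O\Big(\frac1{\log T}\Big),\qquad s\in K.\tag2$$
For $\operatorname{Re}s\le1$, and even for $|\operatorname{Im}s|\le\log T$, this follows from [5, Lemma 1] and the zero density estimate [16, Theorem 9.19(A)]. For $\operatorname{Re}s\ge2$ it is trivial. At a point $s_0$ in between, apply the maximum principle to the error times $e^{(s-s_0)^2}$.

**(b)** If $Y^k\le\sqrt T$ and $T$ is large, the mean value theorem for Dirichlet polynomials gives
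$$\mathbf E_T\Big|\sum_{p\le Y}c_pp^{-it}\Big|^{2k}\le2\,\mathbf E\Big|\sum_{p\le Y}c_pX_p\Big|^{2k}\le2\,k!\Big(\sum_{p\le Y}|c_p|^2\Big)^k.\tag3$$
The second inequality holds for all $k$ and $Y$.

**(c)** Put $I(V)=AV^{1/(1-\sigma)}(\log V)^{\sigma/(1-\sigma)}$. Suppose $V\to\infty$ and $V=o((\log T)^{1-\sigma}/\log\log T)$. Lamzouri [10, Theorem 1.1], refining Hattori and Matsumoto [7], proved that
$$\mathbf P_T[\log|\zeta(\sigma+it)|\ge V]=e^{-(1+o(1))I(V)}.\tag4$$
The constant arises from the following consequence of the prime number theorem (see [10, Proposition 3.2] and its proof):
$$\sum_p\log I_0(hp^{-\sigma})\sim\frac{Gh^{1/\sigma}}{\log h},\qquad h\to\infty.\tag5$$

### 2.2. Proof of Theorem 1

Define $V$, the large number $N$, and $\lambda$ by
$$V=m\sqrt{\frac{2\pi^3(1-\sigma)}{r\log m}}=\frac{N^{1-\sigma}}{\log N},\qquad\lambda=\log N .$$
Then $V\sqrt{r\lambda/(2\pi^3)}\sim m$. The assumption on $m$ shows that (4) applies, that $N=o(\log T)$, and that
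$$I:=I(V)\asymp N/\lambda=o(\log T/\log\log T).$$
We must prove that $\mathbf P_T[n_a\ge m]=e^{-(1+o(1))I}$.

Write $L(s)=\log\zeta(s+it)$ and $H(s)=\lambda N^{s-1}\sum_{N<p\le Y}p^{-s-it}$, and take $k=\lceil2I\rceil$. On a fixed contour around $K$ in $\operatorname{Re}s>\frac12$, (3) gives $\mathbf E_T|H(s)|^{2k}\le2(Ck\lambda/N)^k$. Cauchy's formula for $H^{2k}$ then gives
$$\mathbf E_T\max_K|H|^{2k}\ll(Ck\lambda/N)^k .$$
Since $k\lambda/N$ is bounded, Markov's inequality provides an event $\mathcal G$, of probability $1-O(e^{-2I})$, on which (2) holds and $\max_K|H|\ll1$.

Estimate the primes $p\le N$ and the higher prime powers trivially. On $\mathcal G$ we get $|L|\ll N$ on $K$, and
$$|L(s)|\ll N^{1-\operatorname{Re}s}/\lambda=Ve^{-\lambda(\operatorname{Re}s-\sigma)},\qquad s\in\Omega.$$
By (1) and Lemma 4,
$$n_a(t)=m\big(|L(\sigma)|/V+o(1)\big)\quad\text{uniformly on }\mathcal G.\tag6$$
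Fix a small $\epsilon>0$.

**Lower bound.** By (6) and (4),
$$\mathbf P_T[n_a\ge m]\ge\mathbf P_T[\operatorname{Re}L(\sigma)\ge(1+\epsilon)V]-O(e^{-2I})\ge e^{-(1+O(\epsilon)+o(1))I}.$$

**Upper bound.** Put $V_1=(1-\epsilon)V$. By (6) and (2), if $\mathcal G$ occurs and $n_a\ge m$, then $|\sum_{p\le Y}p^{-\sigma-it}|\ge V_1$.

The variable $S=\sum_{p\le Y}X_pp^{-\sigma}$ is rotation invariant. Hence, for all $h>0$ and $k\ge1$,
$$\frac{(h/2)^{2k}}{k!^2}\mathbf E|S|^{2k}\le\mathbf EI_0(h|S|)=\mathbf Ee^{h\operatorname{Re}S}\le\prod_pI_0(hp^{-\sigma}).$$
Now choose
$$h=\Big(\frac{\sigma^2V_1\log V_1}{(1-\sigma)G}\Big)^{\sigma/(1-\sigma)},\qquad k=\lfloor hV_1/2\rfloor .$$
Then $(1-\sigma)hV_1=I(V_1)$, so $k\asymp I$ and (3) applies. The sum in (5) is asymptotic to $\sigma hV_1$. Markov's inequality and Stirling's formula give
$$\mathbf P_T[n_a\ge m]\ll e^{-2I}+ke^{-hV_1}\prod_pI_0(hp^{-\sigma})\le e^{-(1+o(1))I(V_1)}.$$
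Letting $\epsilon\to0$ completes the proof. $\square$

It remains to prove the counting lemma. Its first step is Backlund's method of controlling an argument by counting sign changes.

**Lemma 4.** *Fix $C_0$, and let $V\ge\lambda\ge1$. Suppose that $L$ is holomorphic near $K$, that $|L|\le C_0e^\lambda$ on $K$, that $|L'(4)|\ge\frac1{50}$, and that $|L(s)|\le C_0Ve^{-\lambda(\operatorname{Re}s-\sigma)}$ on $\Omega$. Then the number $n$ of roots of $e^L=a$ in $D$ satisfies*
$$n=\sqrt{\frac{r\lambda}{2\pi^3}}\;|L(\sigma)|+O(V).$$

*Proof.* We may assume that there is no root on $\partial D$. Otherwise use concentric circles with radii increasing to $r$; the estimates are uniform. Parametrize $\partial D$ by $s(\phi)=\sigma+r(1-e^{i\phi})$, $|\phi|\le\pi$, and put $f(\phi)=\operatorname{Re}L(s(\phi))-\log|a|$.

Since $|L'(4)|\ge\frac1{50}$, the two-constants theorem shows that $|L'|\ge e^{-C\lambda}$ somewhere in the concentric disc of radius $r/2$. By Schwarz's formula, $\max|f|\ge e^{-C\lambda}$. Moreover $f$ extends holomorphically to a fixed strip about the real axis, where it is $O(e^\lambda)$. By Jensen's formula it has $O(\lambda)$ real zeroes in a period.

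On an arc where $f>0$, the arguments of $e^L-a$ and $e^L$ change by amounts that differ by at most $\pi$. On an arc where $f<0$, the argument of $e^L-a$ changes by at most $\pi$. Thus
$$n=\frac1{2\pi}\int_{\{f>0\}}\frac{d}{d\phi}\operatorname{Im}L(s(\phi))\,d\phi+O(\lambda).\tag7$$

The function $L(s)e^{\lambda(s-\sigma)}$ and its derivative are $O(V)$ on $\overline D$. With $w(\phi)=e^{-\lambda r(1-\cos\phi)}$, it follows that
$$L(s(\phi))=L(\sigma)\,w\,e^{i\lambda r\sin\phi}+O(V|\phi|w),$$
$$\frac d{d\phi}\operatorname{Im}L(s(\phi))=\lambda r\operatorname{Re}L(s(\phi))+O\big(V(1+\lambda|\phi|)w\big).$$
We have $\int(1+\lambda|\phi|)w\,d\phi=O(1)$ and $\mathbf 1_{\{f>0\}}\operatorname{Re}L=(\operatorname{Re}L)_+ +O(1)$. Writing $L(\sigma)=|L(\sigma)|e^{i\phi_0}$, we obtain from (7)
$$n=\frac{\lambda r}{2\pi}|L(\sigma)|\int_{-\pi}^\pi\big(\cos(\phi_0+\lambda r\sin\phi)\big)_+\,w(\phi)\,d\phi+O(V).$$

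The function $(\cos x)_+-1/\pi$ has a bounded primitive, and $w/\cos\phi$ has total variation $O(1)$ on $[-1,1]$. Outside this interval $w\le e^{-c\lambda}$. Integration by parts shows that the last integral is
$$\frac1\pi\int_{-\pi}^{\pi} w\,d\phi+O(\lambda^{-1})=\frac1\pi\sqrt{\frac{2\pi}{\lambda r}}+O(\lambda^{-1}).$$
Since $|L(\sigma)|\ll V$, the lemma follows. $\square$

## 3. Overcrowding – the critical points

### 3.1. The random Euler product

The random series and its partial sums
$$F(s)=F(s,X)=\sum_n\Lambda(n)X_nn^{-s},\qquad F_U(s,X)=\sum_{n\le U}\Lambda(n)X_nn^{-s}$$
model $-\zeta'/\zeta$. Almost surely the series converges locally uniformly in $\operatorname{Re}s>\frac12$. By (1), $F\not\equiv0$. Let $\nu(E)$ be its number of zeroes in a set $E$.

Bagchi [1] proved that $\zeta(\cdot+it)$ converges in law to the zero-free function $\prod_p(1-X_pp^{-s})^{-1}$, in the space of holomorphic functions on $\frac12<\operatorname{Re}s<1$. By Hurwitz's theorem and the portmanteau theorem,
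$$\mathbf P[\nu(D)\ge m]\le\liminf_{T\to\infty}\mathbf P_T[n'\ge m]\le\limsup_{T\to\infty}\mathbf P_T[n'\ge m]\le\mathbf P[\nu(\overline D)\ge m].\tag8$$

For every compact $K'\subset\{\operatorname{Re}s>\frac12\}$ there are $c,C$ such that
$$\mathbf P\Big[\max_{K'}|F-F_U|>CxU^{-c}\Big]\le Ce^{-x^2},\qquad U,x\ge1.\tag9$$
To see this, take a contour around $K'$ in $\operatorname{Re}s\ge\frac12+2c$. The higher prime powers contribute $O(U^{-c})$. By (3) and Cauchy's formula, the maximum of the sum over primes has $2k$-th moment $\ll(CkU^{-2c})^k$. Take $k=\lceil x^2\rceil$. Since $F_1=0$, (9) also bounds $F$ itself.

We shall need the Green function of the strip $\theta<\operatorname{Re}s<1$. With $\alpha=\pi/(2(1-\theta))$, it is
$$g(s,z)=\log\left|\frac{\sin\alpha(s+\bar z-2)}{\sin\alpha(s-z)}\right|.$$
Its inward normal derivative at $s=1+i\tau$ equals
$$2\alpha\operatorname{Re}\cot\alpha(1+i\tau-z).\tag{10}$$
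For $\theta=\frac12$, $z=\sigma$ and $\tau=0$ this is $\gamma$. Both bounds in Theorem 2 come from (10).

### 3.2. Proof of Theorem 2

We force $m$ zeroes by making $m$ Taylor coefficients small and applying Rouché's theorem. Krishnapur [9] uses this device for Gaussian analytic functions, whose coefficients are independent. Here they are dependent, and the main work is to estimate the probability that all of them are small.

**Lower bound.** Fix a real $z\in D$ and a number $\Gamma>2\pi\cot\pi(1-z)$, and put
$$\lambda=\Gamma m,\qquad N=e^\lambda.\tag{11}$$
Apply Lemma 5, and apply (9) with $U=1$ and $x=3\sqrt N$. For large $m$, with probability at least $e^{-5N}$ we have
$$|F^{(j)}(z)|/j!\le e^{-m^2}\quad(0\le j<m),\qquad\max_K|F|\le e^{Cm}.\tag{12}$$

Suppose (12) holds, and fix a small $r_0>0$. By (1) and the two-constants theorem, $|F|\ge e^{-Cm}$ at some point within $r_0$ of $z$. Cartan's minimum modulus estimate [13, Lecture 11] then gives a circle in $D$, centred at $z$ and of radius between $r_0$ and $2r_0$, on which
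$$|F|\ge e^{-C_1m}.\tag{13}$$

On this circle the Taylor polynomial of $F$ at $z$ of degree $m-1$ has modulus at most $me^{-m^2}$. Subtracting it from $F$ leaves a function that vanishes to order at least $m$ at $z$. By Rouché's theorem, $F$ has at least $m$ zeroes inside the circle. Thus
$$\mathbf P[\nu(D)\ge m]\ge\exp(-5e^{\Gamma m}).$$
By taking $z$ close to $\sigma$, we may take $\Gamma$ arbitrarily close to $\gamma$.

**Upper bound.** Fix $0<\Gamma<\gamma$. Apply Lemma 7 with $\theta=\frac12$, in which case its constant $\beta$ equals $2/\gamma$. Choose $\epsilon$ so that $(2/\gamma+\epsilon)\Gamma/2<1$, and let $K'$ be the rectangle that the lemma provides.

By (9), outside an event of probability $C\exp(-e^{\Gamma m})$ we have $\max_{K'}\log|F|\le\Gamma m/2+O(1)$. For large $m$ the lemma then gives $\nu(\overline D)<m$. Hence
$$\mathbf P[\nu(\overline D)\ge m]\le C\exp(-e^{\Gamma m}).$$
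With (8), the two bounds prove the theorem. $\square$

We now prove the lemmas. In the first two, $z,\Gamma,\lambda,N$ are as in (11), and
$$\mathcal B=\Big\{(b_p):\ b_p\in\mathbb C,\ \ |b_p|\le\tfrac12,\ \ \sum_p|b_p|^2\le N\Big\}.$$

**Lemma 5.** *Let $J(X)=(F^{(j)}(z,X)/j!)_{0\le j<m}\in\mathbb C^m$. For large $m$,*
$$\mathbf P\big[\|J(X)\|_\infty\le e^{-m^2}\big]\ge e^{-4N}.$$

*Proof.* We have $J(X)=\sum_nX_nv_n$, where $v_n=\Lambda(n)n^{-z}\big((-\log n)^j/j!\big)_{0\le j<m}$. Every linear functional $\ell$ on $\mathbb C^m$ satisfies $\ell(v_n)=\Lambda(n)\rho(\log n)$ for some $\rho$ as in Lemma 6.

The set $Z=\{\sum_pb_pv_p:b\in\mathcal B\}$ is compact, convex and balanced, and it spans $\mathbb C^m$. Choose $e_1,\dots,e_m\in Z$ maximizing the modulus of their determinant (an Auerbach basis). By Cramer's rule, the dual functionals $\ell_i$ satisfy $|\ell_i|\le1$ on $Z$. Lemma 6 therefore gives
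$$\Big(\sum_p|\ell_i(v_p)|^2\Big)^{1/2}+\sum_p\sum_{k\ge2}|\ell_i(v_{p^k})|\le e^{-cm}.\tag{14}$$

Write $e_i=\sum_pb_p^{(i)}v_p$ with $b^{(i)}\in\mathcal B$. For $y$ in the closed unit polydisc $\Delta\subset\mathbb C^m$, put
$$b(y)=\frac1m\sum_iy_ib^{(i)}\in\mathcal B,\qquad X^y_p=\frac{X_p+b_p(y)}{1+\overline{b_p(y)}X_p}.$$
Each $X_p^y$ lies on the unit circle.

The map $y\mapsto J(X^y)$ is $e^{Cm}$-Lipschitz. Indeed, $|X^y_p-X^{y'}_p|\ll|b_p(y)-b_p(y')|$ and $\|b(y)-b(y')\|_2\le\sqrt N\|y-y'\|_\infty$. Also $\|v_n\|_\infty\le e^{Cm}\Lambda(n)n^{-z'}$ for any fixed $z'\in(\frac12,z)$. Apply Cauchy–Schwarz to the primes and sum the higher prime powers absolutely.

Next we find a $y$ with $J(X^y)=0$. We have $\ell_i(J(X^y))=y_i/m+\xi_i(y)$, where
$$\xi_i(y)=\sum_p\ell_i(v_p)\big(X^y_p-b_p(y)\big)+\sum_p\sum_{k\ge2}\ell_i(v_{p^k})(X_p^y)^k.$$
In the first sum, expand
$$X^y_p-b_p(y)=(1-|b_p(y)|^2)\sum_{k\ge0}\big(-\overline{b_p(y)}\big)^kX_p^{k+1}.$$
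The series $\sum_p\ell_i(v_p)X_p$ converges almost surely, and everything else converges absolutely.

A product of $d$ factors, each equal to $b_p(y)$ or its conjugate, is an average of $m^d$ monomials in $y,\bar y$ whose coefficients have modulus at most $2^{-d}$. Bound each monomial by $1$. For fixed $k$, the variables $X_p^{k+1}$ are orthonormal. So the supremum over $\Delta$ of the modulus of the first sum has expectation at most
$$\sum_{k\ge0}(2^{-k}+2^{-k-2})\Big(\sum_p|\ell_i(v_p)|^2\Big)^{1/2}.$$
By (14), $\mathbf E\sup_\Delta|\xi_i|\le3e^{-cm}$.

Hence, for large $m$, with probability at least $\frac12$ the map $y\mapsto-m\xi(y)$ sends $\Delta$ into itself. By Brouwer's theorem it then has a fixed point, and there $J(X^y)=0$.

Take an $e^{-2m^2}$-net of $\Delta$ with $e^{O(m^3)}$ points. By the Lipschitz bound, some non-random $y$ in the net satisfies
$$\mathbf P\big[\|J(X^y)\|_\infty\le e^{-m^2}\big]\ge e^{-O(m^3)}.$$
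The density of $X_p^y$ is the Poisson kernel at $b_p(y)$. So the law of $X^y$ has a density with respect to that of $X$, with second moment
$$\prod_p\frac{1+|b_p(y)|^2}{1-|b_p(y)|^2}\le e^{3N}.$$
By Cauchy–Schwarz, the probability in the lemma is at least $e^{-3N-O(m^3)}\ge e^{-4N}$. $\square$

Passing by duality to a function of exponential type, sampled at the points $\log p$, goes back to the proofs of universality [17], [1]. We need a quantitative form with the sharp threshold for $\Gamma$.

**Lemma 6.** *There is $c>0$ such that the following holds for large $m$. If $\rho(u)=Q(u)e^{-zu}$, where $Q$ is a polynomial of degree less than $m$, then*
$$\Big(\sum_p|\rho(\log p)|^2\log^2p\Big)^{1/2}+\sum_p\sum_{k\ge2}|\rho(k\log p)|\log p\ \le\ e^{-cm}\sup_{b\in\mathcal B}\Big|\sum_pb_p\rho(\log p)\log p\Big|.$$

*Proof.* Assume $\rho\ne0$. Put $\psi(v)=\rho(\lambda+v)$ and
$$\omega(v)=e^{|v|/m}\min(e^{v},e^{v/2}),\qquad v\in\mathbb R.$$
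For large $m$ we have $\frac12+\frac1m<z<1-\frac1m$, so $|\psi|\omega$ tends to $0$ at $\pm\infty$. Normalize its maximum to be $1$, attained at $v_*$.

Define $R(s)=\int_{-\infty}^0\psi(v)e^{sv}\,dv$ for $\operatorname{Re}s>z$. This is a rational function vanishing at infinity. Its only pole is at $z$, of order at most $m$. For $\operatorname{Re}s<z$ it equals $-\int_0^\infty\psi(v)e^{sv}\,dv$. Moreover
$$\psi(v)=\frac1{2\pi i}\oint R(s)e^{-sv}\,ds\tag{15}$$
along any contour winding once around $z$. These identities are immediate for $\psi(v)=e^{-zv}$, and follow in general by differentiating in $z$.

The normalization gives $|R|\le m$ on the lines $\operatorname{Re}s=\frac12$ and $\operatorname{Re}s=1$. Let $g$ be the Green function of the strip between them. By the maximum principle,
$$|R(s)|\le m\,e^{mg(s,z)}$$
in that strip. Also $g(s,z)\ll e^{-2\pi|\operatorname{Im}s|}$ when $|\operatorname{Im}s|\ge1$. We use three contours in (15).

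First take the boundary of $[\frac12,1]\times[-m,m]$, where $|R|\ll m$. This gives
$$|\psi'(v)|\ll m^3e^{|v|/m}/\omega(v).\tag{16}$$

Next take a small fixed circle about $z$. This gives $|\psi(v)|\le e^{Cm}e^{-(1/2+c)v}$ for $v\ge0$. Hence $v_*\le Cm$.

Finally, fix $\Gamma_1$ with $2\pi\cot\pi(1-z)<\Gamma_1<\Gamma$. Since
$$\operatorname{Re}\cot(x+iy)=\frac{\sin2x}{\cosh2y-\cos2x},$$
the derivative (10) is largest at $\tau=0$, where it equals $2\pi\cot\pi(1-z)$. The second derivatives of $g(\cdot,z)$ are uniformly bounded near $\operatorname{Re}s=1$. So there is a fixed $\delta\in(0,1-z)$ with $g(s,z)\le\Gamma_1\delta$ on $\operatorname{Re}s=1-\delta$. The boundary of $[\frac12,1-\delta]\times[-m,m]$ now gives
$$|\psi(v)|\ll m^2e^{\Gamma_1\delta m}e^{(1-\delta)|v|},\qquad v\le0.\tag{17}$$
Comparing this with $|\psi(v_*)|\omega(v_*)=1$, we find $v_*\ge-(\Gamma_1+o(1))m$. Consequently
$$|v_*|\ll m,\qquad u_*:=\lambda+v_*\asymp m .$$

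We can now bound the supremum in the lemma from below. By (16), $|\psi(v)|\ge1/(2\omega(v_*))$ for $|v-v_*|\le m^{-4}$. Let $q$ be the number of primes with $|\log p-u_*|\le m^{-4}$. The prime number theorem with its classical error term gives $q\gg m^{-5}e^{u_*}$.

On these primes choose $b_p$ of modulus $\min(\frac12,\sqrt{N/q})$, with $b_p\rho(\log p)>0$. Put $b_p=0$ elsewhere. The supremum is then
$$\gg\frac{\min(q,\sqrt{Nq})}{\omega(v_*)}\gg m^{-5}N\,\frac{\min(e^{v_*},e^{v_*/2})}{\omega(v_*)}\gg m^{-5}N.\tag{18}$$

We turn to the left side. For $n\le N$, (17) gives
$$|\rho(\log n)|\ll m^2Ne^{-(\Gamma-\Gamma_1)\delta m}n^{-(1-\delta)}.$$
For $n>N$, the normalization gives $|\rho(\log n)|\ll\sqrt N\,n^{-1/2-1/m}$. Since $1-\delta>\frac12$, the left side is
$$\ll m^2Ne^{-(\Gamma-\Gamma_1)\delta m}+m^2\sqrt N .$$
This is exponentially smaller than (18). $\square$

The last lemma plays the role of Jensen's inequality. It uses the fact that $F$ is bounded to the right of $\operatorname{Re}s=1$ and is not small at $s=4$.

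**Lemma 7.** *Let $\frac12\le\theta<\sigma$ and $\epsilon>0$, and put $\beta=\frac1\pi\tan\frac{\pi(1-\sigma)}{2(1-\theta)}$. There is an integer $j$ such that the rectangle*
$$K'=\{\theta+1/j\le\operatorname{Re}s\le5,\ |\operatorname{Im}s|\le j\}$$
*contains $\overline D$ and has the following property. Let $f$ be holomorphic near $K'$, let $M\ge j$, and suppose that*
$$\max_{K'}|f|\le e^M,\qquad|f(4)|\ge\tfrac1{50},\qquad|f(s)|\le-\frac{\zeta'}{\zeta}(\operatorname{Re}s)\quad(s\in K',\ \operatorname{Re}s>1).$$
*Then $f$ has at most $(\beta+\epsilon)M$ zeroes in $\overline D$.*

*Proof.* Otherwise there is a counterexample $f_j,M_j$ for every large $j$. The subharmonic functions $u_j=M_j^{-1}\log|f_j|$ are at most $1$, and $u_j(4)\to0$.

By [8, Theorem 4.1.9], a subsequence converges in $L^1_{\rm loc}$ on $\theta<\operatorname{Re}s<5$ to a subharmonic function $u$. Along this subsequence, $u\ge\limsup u_j$ everywhere. The Riesz measure $\mu=\Delta u/2\pi$ satisfies
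$$\mu(\overline D)\ge\beta+\epsilon.\tag{19}$$

We have $u\le0$ for $\operatorname{Re}s>1$, and $u(4)\ge0$. Hence $u=0$ on $1<\operatorname{Re}s<5$. By upper semicontinuity, $u(1)\ge0$.

Since $u\le1$, the three lines theorem gives $u(s)\le(1-\operatorname{Re}s)/(1-\theta)$ for $\theta<\operatorname{Re}s\le1$. A non-negative superharmonic function dominates its Green potential. So in this strip
$$u(s)\le\frac{1-\operatorname{Re}s}{1-\theta}-\int_{\overline D}g(s,z)\,d\mu(z).$$
Using (10), we obtain in a full neighbourhood of $s=1$
$$u(s)\le\frac{(1-\operatorname{Re}s)_+}{1-\theta}\Big(1-\pi\int_{\overline D}\operatorname{Re}\cot\alpha(1-z)\,d\mu(z)\Big)+O(|s-1|^2).$$
The mean of $u$ over each small circle about $1$ is at least $u(1)\ge0$. Therefore
$$\pi\int_{\overline D}\operatorname{Re}\cot\alpha(1-z)\,d\mu(z)\le1.\tag{20}$$

For $z\in\overline D$, put $v=\alpha(1-z)$ and $x=\alpha(1-\sigma)<\pi/2$. The set $\overline D$ lies in the closed disc with diameter $[\sigma,1]$, so $|v|\le x$ and $\operatorname{Re}(1/v)\ge1/x$. The Taylor coefficients of $1/v-\cot v$ are non-negative. Hence
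$$\operatorname{Re}\cot v\ge\frac1x-\Big(\frac1x-\cot x\Big)=\frac1{\pi\beta}.$$
Now (20) gives $\mu(\overline D)\le\beta$, contradicting (19). $\square$

## 4. The largest clusters

In this section we prove Theorem 3.

**Lower bound.** Suppose the assertion about $n_a$ fails. Then along some sequence $T\to\infty$ we can choose $m\to\infty$, in the range of Theorem 1, with $m>\max_{[T,2T]}n_a$. This makes $\mathbf P_T[n_a\ge m]=0$, contrary to that theorem.

For $n'$, fix $z$ and $\Gamma$ as in (11). Put $U=(\log T)^{1/4}$ and $m=\lfloor c_0\log U\rfloor$, where $c_0>0$ is small and fixed. The event (12) has probability at least $e^{-5N}$. Applying (9) with parameter $3\sqrt N$, we find a value $x=(x_p)$ of $X$ for which (12) holds and
$$\max_K|F(\cdot,x)-F_U(\cdot,x)|\ll e^{\Gamma m/2}U^{-c}.$$
Lemma 8 then gives $t\in[T,2T]$ with
$$\max_{s\in\overline D}\Big|\frac{\zeta'}{\zeta}(s+it)+F(s,x)\Big|\ll e^{\Gamma m/2}U^{-c}.$$
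If $c_0$ is small enough, this is $o(e^{-C_1m})$. Rouché's theorem on the circle in (13) gives $n'(t)\ge m\gg\log\log T$.

**Upper bound.** Assume that $\zeta$ has no zeroes in $\operatorname{Re}s>\theta$. The partial fraction formula [16, Theorem 9.6(A)] gives $\zeta'/\zeta(s+it)\ll\log t$ on the rectangle of Lemma 7. Apply that lemma with $M=\log\log t+O(1)$ to obtain the bound for $n'$.

Now assume the Riemann hypothesis. Then $\log\zeta(s+it)\ll\log t$ on $K$. By [16, Theorem 14.5],
$$\log\zeta(s+it)\ll\frac{(\log t)^{2-2\operatorname{Re}s}}{\log\log t},\qquad s\in\Omega.$$
Lemma 4, with $\lambda=2\log\log t$ and $V=(\log t)^{2-2\sigma}/\log\log t$, gives $n_a(t)\ll V\sqrt\lambda$. $\square$

The remaining lemma uses products of Fejér kernels, as in Bohr and Jessen's proof of Kronecker's theorem.

**Lemma 8.** *Let $T$ be large and $U=(\log T)^{1/4}$. For every sequence $x=(x_p)$ on the unit circle there is $t\in[T,2T]$ such that $\zeta(\cdot+it)$ has no zero on $\overline D$ and*
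$$\max_{s\in\overline D}\Big|\frac{\zeta'}{\zeta}(s+it)+F_U(s,x)\Big|\ll U^{-c}.$$

*Proof.* Let $d=\lceil U^2\rceil$, let $Y$ be as in (2), and put
$$W(X)=\prod_{p\le U}\frac1d\Big|\sum_{0\le j<d}(X_p\bar x_p)^j\Big|^2,\qquad Q(X)=\int_\Omega|F_Y(s,X)-F_U(s,x)|^2\,dA(s).$$
Then $\mathbf EW=1$. Under the measure $W\,d\mathbf P$ the $X_p$ are independent, and they are uniform for $p>U$. For $p^k\le U$, the variable $X_p^k-x_p^k$ has mean square $2k/d$.

Consider the $L^2(W\,d\mathbf P)$ norm of $F_Y(s,X)-F_U(s,x)$, for $s\in\Omega$. The terms $n\le U$ contribute $O(\sqrt{\log U/U})$, by the triangle inequality. The primes above $U$ contribute $O(U^{-c})$, by orthogonality. The higher prime powers above $U$ contribute $O(U^{-c})$ absolutely. Thus $\mathbf E[WQ]\ll U^{-2c}$.

Now substitute $X_p=p^{-it}$. Both $W$ and $WQ$ become linear combinations of terms $(u/v)^{it}$, with positive integers $u,v\le Ye^{O(U^3)}=T^{o(1)}$. The moduli of the coefficients sum to $T^{o(1)}$. Each term with $u\ne v$ has mean $O(T^{-1+o(1)})$. Hence
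$$\mathbf E_TW=1+o(1),\qquad\mathbf E_T[WQ]\ll U^{-2c}.$$

Since $W\le d^{U}=T^{o(1)}$, the exceptional set in (2) contributes $o(1)$ to $\mathbf E_TW$. So there is a non-exceptional $t$ with $Q\ll U^{-2c}$. For this $t$, the sub-mean-value inequality bounds $F_Y(\cdot,X)-F_U(\cdot,x)$ by $O(U^{-c})$ on $\overline D$. Differentiating (2) by Cauchy's formula completes the proof. $\square$

## References

1. B. Bagchi, *The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series*, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.
2. V. Borchsenius and B. Jessen, Mean motions and values of the Riemann zeta function, *Acta Math.* 80 (1948).
3. R. Garunkštis, A. Laurinčikas, K. Matsumoto, J. Steuding and R. Steuding, Effective uniform approximation by the Riemann zeta-function, *Publ. Mat.* 54 (2010).
4. F. Ge, The number of zeros of $\zeta'(s)$, arXiv:1512.06419.
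5. A. Granville and K. Soundararajan, Extreme values of $|\zeta(1+it)|$, *Ramanujan Math. Soc. Lecture Notes* 2 (2006).
6. C. R. Guo, On the zeros of the derivative of the Riemann zeta function, *Proc. London Math. Soc.* 72 (1996).
7. T. Hattori and K. Matsumoto, A limit theorem for Bohr–Jessen's probability measures of the Riemann zeta-function, *J. Reine Angew. Math.* 507 (1999).
8. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
9. M. Krishnapur, Overcrowding estimates for zeroes of planar and hyperbolic Gaussian analytic functions, *J. Stat. Phys.* 124 (2006).
10. Y. Lamzouri, On the distribution of extreme values of zeta and $L$-functions in the strip $\frac12<\sigma<1$, *Int. Math. Res. Not.* (2011); arXiv:1005.4640.
11. Y. Lamzouri, S. Lester and M. Radziwiłł, Discrepancy bounds for the distribution of the Riemann zeta-function and applications, arXiv:1402.6682.
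12. Y. Lamzouri, S. Lester and M. Radziwiłł, An effective universality theorem for the Riemann zeta function, arXiv:1611.10325.
13. B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.
14. H. L. Montgomery, Extreme values of the Riemann zeta function, *Comment. Math. Helv.* 52 (1977).
15. OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, 2026, github.com/openai/math.
16. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., revised by D. R. Heath-Brown, Oxford, 1986.
17. S. M. Voronin, Theorem on the "universality" of the Riemann zeta-function, *Izv. Akad. Nauk SSSR Ser. Mat.* 39 (1975).
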